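# The boundary of the unit ball of branched transport: a disproof of the Pegon–Santambrogio–Xia conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset\mathbb R^d$ be a set of unit volume that is cheapest to irrigate from a point, for the branched transport cost with exponent $\alpha\in(1-1/d,1)$. Pegon, Santambrogio and Xia proved that $\partial A$ has dimension at most $d-\beta$, where $\beta=1+d\alpha-d$, and conjectured equality. We show that the conjecture fails for every $d\ge2$, every $\alpha$ and every minimizer: even the Assouad dimension of $\partial A$ is strictly less than $d-\beta/\alpha$. We also show that in high dimension the boundary does have non-integer Hausdorff dimension.

## 1. Introduction

Throughout,
$$d\ge 2,\qquad 1-\tfrac1d<\alpha<1,\qquad \beta=1+d\alpha-d\in(0,1).$$
In branched transport, moving a mass $m$ over a length $\ell$ costs $m^\alpha\ell$. Let $d_\alpha$ be the resulting distance between measures, recalled in Section 2. A *unit ball* is a minimizer $A$ of
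$$e_\alpha=\min\{d_\alpha(\delta_0,\mathbf 1_A):\ A\subset\mathbb R^d,\ |A|=1\}.$$

**Previous results.** Pegon, Santambrogio and Xia [PSX] proved that unit balls exist. Each is, up to a null set, a compact sublevel set $\{z\le z^*\}$ of Santambrogio's landscape function $z$ [Sa]; we always use this representative. They proved that $z$ is $\beta$-Hölder on $A$ and deduced
$$\overline{\dim}_M\,\partial A\le d-\beta .$$
They conjectured that $\partial A$ has the non-integer dimension $d-\beta$.

Devillanova and Solimini [DS] supported the conjecture by showing that $d-\beta$ is the only possible Minkowski dimension of a generic level set of $z$. The problem is recalled as open in [PP] and [CGK]. To my knowledge, the best bounds so far were $d-\beta$ from above and the trivial $d-1$ from below.

**New results.**

**Theorem 1.** *There are $\delta,C>0$, depending only on $d$ and $\alpha$, such that every unit ball $A$ satisfies the following.*

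(a) *$|\{x\in A: z(x)>z^*-t\}|\le Ct^{1/\alpha+\delta}$ for all $t>0$.*

(b) *For $x_0\in\mathbb R^d$ and $0<r<R$, the set $\partial A\cap B(x_0,R)$ can be covered by $C(R/r)^{d-\beta/\alpha-\beta\delta}$ balls of radius $r$.*

*Consequently*
$$\dim_H\partial A\le\overline{\dim}_M\,\partial A\le\dim_{\rm Assouad}\partial A<d-\frac\beta\alpha=\frac{d-1}{\alpha}<d-\beta .$$

So the conjecture is false throughout its range. For $d=2$ and $\alpha=3/4$, for example, it predicts $3/2$, while the dimension is less than $4/3$. There is no conflict with [DS], since the level $z^*$ is exceptional.

The qualitative prediction of a fractal boundary is nevertheless correct, at least in high dimension.

**Theorem 2.** *If $(1-\beta)\log d\ge136$, then every unit ball satisfies*
$$d-1<\dim_H\partial A<d .$$

The constant is not optimized. I do not determine the exact dimension, and I do not prove that it exceeds $d-1$ in low dimensions.

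**Method.** The strategy resembles that of De Philippis, Goldman and Ruffini [DGR], who study a different branched transport problem, posed in a slab and arising in superconductivity. Their key idea is that the decay rate of the energy in a thin boundary layer controls the dimension of what is irrigated at the boundary. Their tools are competitors made of translated copies of the network, and the fact that a diffuse measure cannot concentrate near the root of the subtree that feeds it.

Here the boundary is free and there is no slab. We use $p=z^*-z$ as the height variable. The energy in the layer $\{p<t\}$ is then exactly $\int_0^t|A\cap\{p<s\}|\,ds$, so Theorem 1(a) is a local energy bound. The first variation used in [PSX] gives only the exponent $1$ in (a). We keep the full concavity of the cost, level by level, and obtain a monotonicity formula with exponent $1/\alpha$. Non-concentration gives the additional $\delta$, and translated copies, suggested by [DGR], give Theorem 2.

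The disproof alone needs only Sections 2, 3.1 and 4.

## 2. Preliminaries

Constants $c,C$ depend only on $d$ and $\alpha$.

### 2.1. Quoted facts

A *plan* is a finite measure $\xi$ on curves $\gamma$ of finite length $|\gamma|$, parametrized by arclength. We write $\gamma_\infty$ for the endpoint. The multiplicity and cost of $\xi$ are
$$\theta_\xi(x)=\xi\{\gamma:x\in\gamma\},\qquad I(\xi)=\int\!\!\int_0^{|\gamma|}\theta_\xi(\gamma(t))^{\alpha-1}\,dt\,d\xi(\gamma).$$
The number $d_\alpha(\mu,\nu)$ is the least cost of a plan with initial distribution $\mu$ and final distribution $\nu$.

Fix a unit ball $A$ and an optimal plan $\eta$ from $\delta_0$ to $\mathbf 1_A$, and put $\theta=\theta_\eta$. A curve $\gamma$ starting at $0$ is *good* if $\int_\gamma\theta^{\alpha-1}<\infty$ and
$$\theta(\gamma(t))=\eta\{\tilde\gamma:\tilde\gamma=\gamma\text{ on }[0,t]\}\qquad\text{for all }t<|\gamma|.$$

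We use three facts from [PSX, §§1–2]; see also [BCM, Sa, Xi].

* **(F1)** $d_\alpha$ satisfies the triangle inequality and is subadditive under sums of measures. Also $d_\alpha(\mu,\nu)\le C|\mu|^\alpha\operatorname{diam}(\operatorname{spt}\mu\cup\operatorname{spt}\nu)$.
* **(F2)** $\eta$-almost every curve is good. For good $\gamma$, the number $\int_\gamma\theta^{\alpha-1}$ depends only on $\gamma_\infty$ and is denoted by $z(\gamma_\infty)$. With $z=+\infty$ at all other points, $z$ is lower semicontinuous.
* **(F3)** $A=\{z\le z^*\}$ is compact, and $\alpha z^*=(\alpha+\frac1d)e_\alpha$. Every measure $\nu$ with density at most $1$ satisfies $d_\alpha(|\nu|\delta_0,\nu)\ge e_\alpha|\nu|^{\alpha+1/d}$.

Since $\alpha+1/d=1+\beta/d>1$, convexity gives, for such $\nu$,
$$d_\alpha(|\nu|\delta_0,\nu)\ge e_\alpha+\alpha z^*(|\nu|-1).\tag{1}$$

### 2.2. Slicing the network

Set $p=(z^*-z)_+$ on $\mathbb R^d$. Let $\Gamma_x$ be the set of good curves that pass through $x$ strictly before their endpoint, and let $\Sigma=\{x:\Gamma_x\ne\emptyset\}$. Along a good curve, $\theta$ is nonincreasing and positive before the endpoint. Since $\mathbf 1_A$ has no atoms, $\eta(\Gamma_x)=\theta(x)>0$ for $x\in\Sigma$.

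Initial arcs of good curves are good, and almost all curves end in $A$. Hence $p>0$ on $\Sigma$, and along every good curve
$$\frac{d}{dt}p(\gamma(t))=-\theta(\gamma(t))^{\alpha-1}\quad\text{a.e.}\tag{2}$$
In particular, good curves are injective. Any two curves of $\Gamma_x$ coincide up to $x$, because each coincides up to $x$ with almost every curve of $\Gamma_x$.

For $0<s\le z^*$ let $\Sigma_s=\Sigma\cap\{p=s\}$. The sets $\Gamma_y$, $y\in\Sigma_s$, partition the good curves with $p(\gamma_\infty)<s$. So $\Sigma_s$ is countable. For $x\in\Sigma$ and $s\le p(x)$, let $\Sigma_s(x)=\{y\in\Sigma_s:\Gamma_y\subset\Gamma_x\}$.

Let $\xi$ be a plan carried by good curves and let $\varphi\ge0$. Changing variables by (2) and using Fubini's theorem gives
$$\int\!\!\int_\gamma\varphi\,\theta^{\alpha-1}\,dt\,d\xi=\int_0^{z^*}\sum_{y\in\Sigma_s}\varphi(y)\,\xi(\Gamma_y)\,ds.\tag{3}$$
In particular $e_\alpha=\int_0^{z^*}\sum_{\Sigma_s}\theta\,ds=\int_Az$. Since $\theta_\xi(y)\ge\xi(\Gamma_y)$, formula (3) and Young's inequality give
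$$I(\xi)\le\int_0^{z^*}\sum_{y\in\Sigma_s}\xi(\Gamma_y)^\alpha\theta(y)^{1-\alpha}\,ds\le(1-\alpha)e_\alpha+\alpha\int z(\gamma_\infty)\,d\xi.\tag{4}$$

### 2.3. Two comparison principles

**Lemma 3 (pruning).** *If $x\in\Sigma$ and $0\le\xi\le\eta|_{\Gamma_x}$, then*
$$\int_0^{p(x)}\sum_{y\in\Sigma_s(x)}\Big[\theta(y)-\big(\theta(y)-\xi(\Gamma_y)\big)^\alpha\theta(y)^{1-\alpha}\Big]ds\le\alpha\,p(x)\,|\xi| .$$

*Proof.* Apply (1) and the first inequality of (4) to $\eta-\xi$. This shows that the bracket, summed over all of $\Sigma_s$ and integrated over $(0,z^*)$, is at most $\alpha z^*|\xi|$. All brackets are nonnegative.

For $s>p(x)$, the point $y\in\Sigma_s$ preceding $x$ has $\xi(\Gamma_y)=|\xi|$. Its bracket is at least $\alpha|\xi|$ by Young's inequality. Subtracting $\alpha|\xi|(z^*-p(x))$ gives the claim. ∎

For $x\in\Sigma$, the parts after $x$ of the curves of $\Gamma_x$ form the *subtree at $x$*. It sends $\theta(x)\delta_x$ to a measure of density at most $1$, at cost $J(x)=\int_0^{p(x)}\sum_{\Sigma_s(x)}\theta\,ds$. By (F3), and by Lemma 3 with $\xi=\eta|_{\Gamma_x}$,
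$$e_\alpha\theta(x)^{1+\beta/d}\le J(x)\le\alpha\,p(x)\,\theta(x).\tag{5}$$

Put $b=\beta e_\alpha/\alpha$ and $\kappa=b^{1-\beta}$, and define a length $\rho\ge0$ by
$$p=\kappa\rho^\beta/\beta.$$
Then (5) gives $\theta\le(\rho/b)^d$, that is,
$$\theta^{\alpha-1}\ge\kappa\rho^{\beta-1}\quad\text{on }\Sigma.\tag{6}$$
By (2) and (6), $\rho$ decreases along good curves at rate at least $1$. Hence
$$\text{the part after }x\text{ of any good curve through }x\text{ has length at most }\rho(x).\tag{7}$$
Since $\rho(0)=b(1+\beta/d)^{1/\beta}<2b$, it follows that
$$A\subset B(0,2b).\tag{8}$$

The next lemma is a variant of the comparison arguments of [PSX, §3].

**Lemma 4 (grafting).** *Let $x\in A$, let $0\le f\le1$ have compact support, and let $m=\int f$. Then*
$$\alpha\,m\,p(x)\le d_\alpha(m\delta_x,f)+\alpha\int pf .$$

*Proof.* The function $\nu=(1-f)\mathbf 1_A+f$ is at most $1$ and has mass $1+m-\int_Af$. Let $\gamma^x$ be a good curve ending at $x$, and let $\xi=(1-f(\gamma_\infty))\eta+m\delta_{\gamma^x}$. By (1), (F1) and (4),
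$$e_\alpha+\alpha z^*\Big(m-\int_Af\Big)\le I(\xi)+d_\alpha(m\delta_x,f)\le e_\alpha+\alpha\Big(mz(x)-\int_Azf\Big)+d_\alpha(m\delta_x,f).$$
Rearranging gives the claim. ∎

We recover the Hölder estimate of [PSX] in the form
$$|p(x)-p(x')|\le C|x-x'|^\beta\qquad(x,x'\in\mathbb R^d).\tag{9}$$
Indeed, let $\omega(r)=\sup_{B(x',r)}p$. Lemma 4 with $f=\mathbf 1_{B(x',r)}$ and (F1) give $\omega(2r)\le\omega(r)+Cr^\beta$. Upper semicontinuity gives $\omega(0^+)=p(x')$. Summing over dyadic scales proves (9). In particular $p=0$ on $\partial A$.

## 3. Decay in the boundary layer

For $x\in\Sigma$ and $0<s\le1$ define
$$v_x(s)=\frac{\eta\{\gamma\in\Gamma_x:\ p(\gamma_\infty)<s\,p(x)\}}{\theta(x)}=\frac1{\theta(x)}\sum_{y\in\Sigma_{sp(x)}(x)}\theta(y).$$
This function is nondecreasing, and $v_x(1)=1$.

### 3.1. A monotonicity formula

**Proposition 5.** *Let $K=\frac{1+\alpha}{1-\alpha}$. Then $v_x(\lambda)\le(K\lambda/\alpha)^{1/\alpha}$ for all $x\in\Sigma$ and $0<\lambda\le1$.*

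*Proof.* Write $v=v_x$ and fix $m\in(0,1]$.

*Step 1: pruning the most expensive curves.* Let $\xi\le\eta|_{\Gamma_x}$ have mass $m\theta(x)$ and consist of the curves with the smallest values of $p(\gamma_\infty)$. Ties are split proportionally. Thus
$$\xi\{p(\gamma_\infty)<sp(x)\}=\theta(x)\min(m,v(s)).$$
Let $\Psi(s)$ be the sum in Lemma 3 at level $sp(x)$, divided by $\theta(x)$. The lemma says that $\int_0^1\Psi\le\alpha m$. Hölder's inequality for sums gives
$$\Psi(s)\ge k_m(v(s)),\qquad\text{where } k_m(v)=v-v^{1-\alpha}(v-m)_+^\alpha .$$
Therefore
$$D(m):=\alpha m-\int_0^1k_m(v(s))\,ds\ \ge\int_0^1\big[\Psi(s)-k_m(v(s))\big]ds\ \ge0.\tag{10}$$

*Step 2: the monotone quantity.* Define
$$F(m)=\int_0^1\Big[v^{-\alpha}(v-m)_+^{1+\alpha}-v+(1+\alpha)m\Big]ds,$$
where $v=v(s)$ and the first term is $0$ when $v=0$. The function $F$ is $C^1$. Differentiating under the integral,
$$(1+\alpha)F(m)-mF'(m)=(1+\alpha)\int_0^1\big[v^{1-\alpha}(v-m)_+^\alpha-v+\alpha m\big]ds=(1+\alpha)D(m).$$
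So $F(m)/m^{1+\alpha}$ is nonincreasing. Since $F(1)=1+\alpha-\int_0^1v\ge\alpha$, integration gives
$$\frac{F(m)}{m^{1+\alpha}}\ge\alpha+(1+\alpha)\int_m^1\frac{D(\mu)}{\mu^{2+\alpha}}\,d\mu.\tag{11}$$

*Step 3: an upper bound for $F$.* We have $F(m)+KD(m)=\int_0^1h(v(s))\,ds$, where
$$h(v)=v^{-\alpha}(v-m)_+^{1+\alpha}-v+(1+\alpha)m+K\big[v^{1-\alpha}(v-m)_+^\alpha-v+\alpha m\big].$$
If $v<m$, then $h(v)\le(1+\alpha+K\alpha)m=Km$. If $v\ge m$, then $h(v)=v\,\psi(m/v)$ with
$$\psi(u)=(1-u)^{1+\alpha}-1+(1+\alpha)u+K\big[(1-u)^\alpha-1+\alpha u\big].$$
Here $\psi(0)=\psi'(0)=0$, and on $[0,1)$
$$\psi''(u)=\alpha(1+\alpha)\big[(1-u)^{\alpha-1}-(1-u)^{\alpha-2}\big]\le0.$$
So $h(v)\le0$ when $v\ge m$. As $D\ge0$, we get $F(m)\le Km\,|\{s:v(s)<m\}|$. Together with (11), this yields
$$\alpha+(1+\alpha)\int_m^1\frac{D(\mu)}{\mu^{2+\alpha}}\,d\mu\le\frac{K\,|\{s:v(s)<m\}|}{m^{\alpha}}.\tag{12}$$

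If $v(\lambda)>0$, take $m=v(\lambda)$. Then $\{v<m\}\subset(0,\lambda)$, and (12) gives $\alpha\,v(\lambda)^\alpha\le K\lambda$. ∎

### 3.2. The exponent $1/\alpha$ is not attained

Hölder's inequality in Step 1 loses a definite amount, because many subtrees contain no pruned curve.

**Proposition 6.** *There are $\delta,C>0$ such that $v_x(\lambda)\le C\lambda^{1/\alpha+\delta}$ for all $x\in\Sigma$ and $0<\lambda\le1$.*

*Proof.* Put $a=1/\alpha$, $C_1=(K/\alpha)^a$ and $\bar v=\sup_{x\in\Sigma}v_x$. Decomposing $\Gamma_x$ at the level $\lambda p(x)$ gives
$$v_x(\lambda\lambda')\le v_x(\lambda)\,\bar v(\lambda').\tag{13}$$
So $\bar v$ is submultiplicative and nondecreasing. It suffices to find $\lambda_0=\lambda_0(d,\alpha)<1$ with $\bar v(\lambda_0)\le\lambda_0^a/2$.

Suppose that $v=v_x$ satisfies $v(\lambda_0)>\lambda_0^a/2$. We show that $\lambda_0$ cannot be small. By (13) and Proposition 5,
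$$\frac{s^a}{2C_1}\le v(s)\le C_1s^a\qquad(\lambda_0\le s\le1).\tag{14}$$
Fix $q\ge2$ with $q^a/(2C_1)-2^aC_1\ge1$. Let
$$\lambda_0\le t\le\frac1{q+1},\qquad m=\frac{t^a}{2C_1},\qquad \tau=t\,p(x).$$
We claim that
$$D(m)\ge c\,m^{1+\alpha}.\tag{15}$$

Let $\xi$ be as in Step 1 above. Since $m\le v(t)$, it is carried by curves with $p(\gamma_\infty)<\tau$. For $2t\le s\le(q+1)t$, call $y\in\Sigma_{sp(x)}(x)$ *active* if $\xi(\Gamma_y)>0$. Let $U(s)$ be the sum of $\theta(y)/\theta(x)$ over the inactive $y$.

Let $y$ be active. Along some curve of $\Gamma_y$, the function $p$ drops by at least $\tau$ after $y$. By (9), this takes length at least $c\tau^{1/\beta}$. Since $\theta$ is nonincreasing, (2) gives
$$c\tau^{1/\beta}\theta(y)^{\alpha-1}\le p(y)\le(q+1)\tau.$$
As $1-\alpha=(1-\beta)/d$, this says that $\tau\le C\theta(y)^{\beta/d}$.

Now let $0<\sigma<1$. A curve of $\Gamma_y$ with $p(\gamma_\infty)\ge p(y)-\sigma\tau$ ends within distance $\sigma\tau\theta(y)^{1-\alpha}\le C\sigma\theta(y)^{1/d}$ of $y$. The endpoints have density at most $1$, so these curves have mass at most $C\sigma^d\theta(y)$. Summing over the active $y$,
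$$U(s)\ge v(s)-v(s-\sigma t)-C\sigma^dv(s).$$
We integrate, using monotonicity of $v$, then (14) and the choice of $q$:
$$\int_{2t}^{(q+1)t}U(s)\,ds\ge\sigma t\big(v(qt)-v(2t)\big)-C\sigma^dt^{1+a}\ge(\sigma-C\sigma^d)\,t^{1+a}.$$
Since $d\ge2$, a fixed small $\sigma$ makes this at least $ct^{1+a}\ge c\,m^{1+\alpha}$.

Inactive points contribute nothing to $\Psi(s)$. Hölder's inequality over the active points alone gives $\Psi(s)\ge k_m(v(s)-U(s))$, and $v(s)-U(s)\ge m$. For $v>m$ and $u=m/v$,
$$-k_m'(v)=(1-\alpha)(1-u)^\alpha+\alpha(1-u)^{\alpha-1}-1\ge\tfrac12\alpha(1-\alpha)u^2 .$$
Indeed, the middle expression vanishes at $u=0$ and has derivative $\alpha(1-\alpha)u(1-u)^{\alpha-2}$. In our range of $s$ we have $v(s)\le Cm$. Hence $\Psi(s)-k_m(v(s))\ge c\,U(s)$, and (10) gives (15).

Thus (15) holds for all $m$ between $m_0=\lambda_0^a/(2C_1)$ and $m_1=(q+1)^{-a}/(2C_1)$. Also $\{v<m_0\}\subset(0,\lambda_0)$. So (12) at $m_0$ gives
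$$c\log(m_1/m_0)\le K(2C_1)^\alpha .$$
This is false if $\lambda_0$ is small enough in terms of $d$ and $\alpha$. ∎

## 4. Proof of Theorem 1

Part (a) is Proposition 6 with $x=0$.

For (b), by (8) we may assume $R\le R_0$ for a small $R_0(d,\alpha)$. Let $x_1,\dots,x_n\in\partial A\cap B(x_0,R)$ have mutual distances at least $4r$. It suffices to bound $n$.

Since $p(0)=z^*$ and $p(x_i)=0$, (9) gives $|x_i|>R_0$ when $R_0$ is small. So on a good curve ending at $x_i$ there is a point $y_i$ at arclength $r$ before the end. By (7), $p(y_i)\ge cr^\beta$. By (9), there is a ball $B(y_i,cr)\subset B(x_i,2r)$ on which $0<p<C_2r^\beta$. These balls are disjoint and lie in $A$. Therefore
$$n\,r^d\le C|E|,\qquad E=A\cap B(x_0,3R)\cap\{p<C_2r^\beta\}.$$

Put $s=C_2R^\beta$, which is less than $z^*$ for small $R_0$. Every good curve ending in $E$ passes through a point of $\Sigma_s$. Let $Y\subset\Sigma_s$ be the set of points obtained in this way. We have $\rho\le CR$ on $Y$. Applying (7) twice, all curves of $\bigcup_{y\in Y}\Gamma_y$ end in $B(x_0,CR)$. Hence $\sum_{y\in Y}\theta(y)\le CR^d$, and Proposition 6 gives
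$$|E|\le\sum_{y\in Y}\theta(y)\,v_y\big((r/R)^\beta\big)\le CR^d\,(r/R)^{\beta/\alpha+\beta\delta}.$$
So $n\le C(R/r)^{d-\beta/\alpha-\beta\delta}$. ∎

## 5. In high dimension the boundary is nowhere flat

**Proposition 7.** *Assume $(1-\beta)\log d\ge136$. There are $\varepsilon,r_0>0$ such that*
$$|(A\triangle H)\cap B(x_0,r)|\ge\varepsilon r^d$$
*for every $r\le r_0$, every half-space $H$ and every $x_0\in\partial H$.*

Near a flat piece of boundary, we will copy part of a subtree, translate it into the empty side, and flatten one layer of it. Flattening saves a fixed amount per unit mass. The translation is cheap because it is done along a thick branch. The duplication is cheap because $1-\alpha<1/d$.

*Proof.* Set
$$M=\exp(7),\qquad g=\frac1{144M^2},\qquad L^{1-\beta}=\frac{192M^3}{g}.$$
Since $3\log(192M^3/g)<136$, the hypothesis gives $d\ge L^3$. Consequently
$$30L^2(1-\alpha)\le g,\qquad(30L)^{1-\alpha}\le d^{1/d}\le2.\tag{16}$$
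Let $S=(-2dL,2dL)^{d-1}\times(0,1)$. Let $Z$ be the closed box obtained by enlarging $S$ by $2L$ on every side. Then
$$|Z|=(1+1/d)^{d-1}(1+4L)\,|S|\le15L\,|S|.$$
Fix $R$ such that $B(0,R)$ contains the closed $5L$-neighbourhood of $Z$.

Suppose the conclusion fails for some $x_0,r,H$. After a rigid motion and a dilation, we may assume that $x_0=0$, $H=\{x_d>0\}$ and $r=R+1$. A dilation by $\lambda$ multiplies $\theta$, $p$, $\rho$ and costs by $\lambda^d$, $\lambda^\beta$, $\lambda$ and $\lambda^{d+\beta}$ respectively. It preserves (2), (3), (5)–(7), (9) and Lemma 4, with the same $b$ and $\kappa$. We keep the notation for the dilated objects, and write $A_1$ for the original unit ball.

Let $\mathbf n$ be the last coordinate vector and call $x_d$ the height of $x$. Put
$$P=p/\kappa=\rho^\beta/\beta,\qquad w=\theta^{\alpha-1}/\kappa\ge\rho^{\beta-1}.$$
Along good curves, $P$ decreases at rate $w$, and $w$ is nondecreasing.

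If $r_0$ is small, then $\rho>L$ at the source. If $\varepsilon$ is small, then
$$|A\cap S|\ge|S|/2,\qquad P\le g\ \text{ on }B(0,R)\setminus H.\tag{17}$$
For the second assertion, note that by (9) a point with $P>g$ is the centre of a ball of fixed radius contained in $A$. If the point is outside $H$, so is half of that ball.

*Step 1: if $x\in A\cap Z$ and $x_d\le Y$, with $1\le Y\le L$, then $\rho(x)\le MY$.*

Let $\lambda=Y/b$ and let $f$ be the indicator of $x-3Y\mathbf n+\lambda A_1$. By (8), this set lies in $B(0,R)\setminus H$. Its mass is $\lambda^d$, and
$$d_\alpha(\lambda^d\delta_x,f)\le3Y\lambda^{d\alpha}+e_\alpha\lambda^{d+\beta}=\kappa\lambda^dY^\beta(3+\alpha/\beta).$$
Lemma 4, (17) and $\alpha>1/2$ give
$$P(x)\le(6+1/\beta)Y^\beta+g\le(1+7\beta)Y^\beta/\beta.$$
Hence $\rho(x)\le(1+7\beta)^{1/\beta}Y\le MY$.

*Step 2: choice of a thick branch.*

By Step 1, $\rho\le M<L$ on $A\cap S$. So each good curve ending in $S$ passes through a point $x\in\Sigma$ with $\rho(x)=L$. For every such $x$, (7) shows that all curves of $\Gamma_x$ stay in $Z$ from $x$ on. Thus the sum of $\theta(x)$ over these points is at most $15L|S|$. By (17), we can fix one of them with
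$$\eta\{\gamma\in\Gamma_x:\gamma_\infty\in S\}\ge\frac{\theta(x)}{30L}.\tag{18}$$

Let $\ell=L/(8M)\ge1$. Step 1 with $Y=4\ell$ shows that $x_d>4\ell$. A curve of $\Gamma_x$ ending in $S$ therefore has length at least $2\ell$ after $x$. By (7), its point at arclength $\ell$ after $x$ has $\rho\ge\ell$. Hence
$$\ell\,w(x)\le\frac{L^\beta-\ell^\beta}{\beta}\le L\,\ell^{\beta-1}.$$
It follows that
$$3M\,w(x)\le3M(8M)^2L^{\beta-1}=g.\tag{19}$$

*Step 3: the curves to be copied.*

For each curve of $\Gamma_x$ ending in $S$, take its first point of height $2$ after $x$. Let $\mathcal C\subset\Sigma$ be the set of these points. By (7) and Step 1,
$$1\le\rho\le2M\quad\text{on }\mathcal C.$$
For $\zeta\in\mathcal C$, every curve of $\Gamma_\zeta$ has $\zeta$ as its first point of height $2$ after $x$. So the sets $\Gamma_\zeta$ are disjoint subsets of $\Gamma_x$, and $\mathcal C$ is countable. Put
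$$\Gamma'=\bigcup_{\zeta\in\mathcal C}\Gamma_\zeta,\qquad m=\eta(\Gamma'),\qquad\bar P=\frac1m\sum_{\zeta\in\mathcal C}\theta(\zeta)P(\zeta).$$
By (18), $\theta(x)\le30Lm$. Define the $1$-Lipschitz map
$$\Phi(y)=y-3M\mathbf n+\min\big(1,(3-y_d)_+\big)\,\mathbf n .$$
It collapses the layer $\{2\le y_d\le3\}$ to a hyperplane. We have $\Phi(x)=x-3M\mathbf n$, and $\Phi(\zeta)=\zeta-(3M-1)\mathbf n$ for $\zeta\in\mathcal C$.

Let $f$ be the endpoint distribution of $\eta|_{\Gamma'}$, translated by $-(3M-1)\mathbf n$. Then $0\le f\le1$ and $\int f=m$. By (7), the endpoints have height at most $2+2M$ before the translation. So $f$ is supported in $B(0,R)\setminus H$.

*Step 4: transporting $m\delta_x$ to $f$ in three stages.*

(i) Move the mass $m$ from $x$ to $\Phi(x)$ along a segment. By (16) and (19), this costs
$$3Mm^\alpha=3M\kappa\, m\,w(x)\big(\theta(x)/m\big)^{1-\alpha}\le2g\,\kappa m .$$

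(ii) For $\gamma\in\Gamma_\zeta$ with $\zeta\in\mathcal C$, let $\hat\gamma$ be its arc from $x$ to $\zeta$. Use the curves $\Phi\circ\hat\gamma$, weighted by $\eta|_{\Gamma'}$. This plan sends $m\delta_{\Phi(x)}$ to $\sum_\zeta\theta(\zeta)\delta_{\Phi(\zeta)}$.

For $y$ on one of these arcs, the multiplicity of the new plan at $\Phi(y)$ is at least $\theta'(y):=\eta(\Gamma'\cap\Gamma_y)>0$. Young's inequality gives
$$(\theta')^{\alpha-1}\le\alpha\,\theta^{\alpha-1}+(1-\alpha)\frac{\theta}{\theta'}\,\theta^{\alpha-1}.$$
With $j=|(\Phi\circ\gamma)'|\le1$, the cost of this stage is therefore at most
$$\alpha\kappa\int_{\Gamma'}\!\int_{\hat\gamma}w\,j\,dt\,d\eta+(1-\alpha)\int_{\Gamma'}\!\int_{\hat\gamma}\frac{\theta}{\theta'}\,\theta^{\alpha-1}\,dt\,d\eta.\tag{20}$$
We have $1\le\rho\le L$ on the arcs. By (3) and (16), the second term is at most
$$(1-\alpha)\,\theta(x)\,\kappa\,\frac{L^\beta-1}{\beta}\le30L^2(1-\alpha)\,\kappa m\le g\,\kappa m .$$

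For the first term, let $T$ be the set of times at which $\hat\gamma$ has height less than $3$. On $T$ we have $\rho\le3M$ by Step 1. Hence $w\ge1/(3M)$ on $T$, and $|T|\le3M$ by (7). Also $\int_T|\gamma_d'|\ge1$, and almost everywhere on $T$
$$j=\sqrt{1-(\gamma_d')^2}\le1-\tfrac12(\gamma_d')^2.$$
By Cauchy–Schwarz,
$$\int_{\hat\gamma}w\,(1-j)\,dt\ge\frac1{6M}\cdot\frac1{|T|}\ge\frac1{18M^2}=8g .$$
Since $\int_{\hat\gamma}w=P(x)-P(\zeta)$, the first term in (20) is at most $\alpha\kappa m\,(P(x)-\bar P-8g)$.

(iii) Use the subtrees at the points $\zeta\in\mathcal C$, all translated by $-(3M-1)\mathbf n$. They deliver $f$. By (5), their cost is at most $\sum_\zeta J(\zeta)\le\alpha\kappa m\bar P$.

Adding the three costs,
$$d_\alpha(m\delta_x,f)\le\kappa m\,\big(\alpha P(x)-8\alpha g+3g\big).$$
On the other hand, Lemma 4 and (17) give
$$d_\alpha(m\delta_x,f)\ge\kappa m\,\big(\alpha P(x)-\alpha g\big).$$
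So $7\alpha\le3$, which contradicts $\alpha>1/2$. ∎

## 6. Proof of Theorem 2

The upper bound follows from Theorem 1. The principle that uniform non-flatness raises dimension is due to Bishop and Jones [BJ] and, in higher dimensions, David [Da]. We prove the version needed here.

Call a closed axis-parallel cube $Q$ *balanced* if $|A\cap Q|=|Q|/2$. A balanced cube meets $\partial A$. Arbitrarily small balanced cubes exist: slide a small cube from the interior of $A$ to its complement.

**Claim.** *There is an integer $n\ge2$ such that every balanced cube of side $\ell\le r_0$ contains $2n^{d-1}$ balanced cubes of side $\ell/n$ with disjoint interiors.*

Suppose not. For each $n$ choose a balanced cube for which this fails. Rescale it to $[0,1]^d$, and let $A_n$ be the image of $A$. Divide $[0,1]^d$ into $n^d$ equal cells. Let $G_n$ be the union of the cells in which $A_n$ has density at least $1/2$.

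By Theorem 1(b), only $O(n^{d-\beta/\alpha})$ cells meet $\partial A_n$. Hence $|(G_n\triangle A_n)\cap[0,1]^d|\to0$.

If a cell of $G_n$ shares a face with a cell not in $G_n$, sliding one onto the other produces a balanced cube inside their union. Each such pair shares a cell with at most $4d$ pairs, itself included. Since the claim fails, there are at most $8d\,n^{d-1}$ such pairs. So $G_n$ has perimeter at most $8d$ in $(0,1)^d$.

By compactness for sets of finite perimeter, a subsequence of $G_n$, and hence of $A_n$, converges in $L^1((0,1)^d)$ to a set $G$ of finite perimeter with $|G|=1/2$. The reduced boundary of $G$ meets the open cube. By De Giorgi's blow-up theorem [AFP, Chapter 3], there are a ball $B(y,r)\subset(0,1)^d$ and a half-space $H$ with $y\in\partial H$ such that
$$|(G\triangle H)\cap B(y,r)|<\varepsilon r^d.$$
The same inequality holds for $A_n$ far along the subsequence. This contradicts Proposition 7 and proves the claim.

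Now iterate the claim, starting from a balanced cube of side $\ell\le r_0$. Generation $k$ consists of $(2n^{d-1})^k$ balanced cubes of side $\ell n^{-k}$ with disjoint interiors. Giving them equal masses defines in the limit a probability measure on $\partial A$. A ball of radius $\ell n^{-k}$ meets boundedly many cubes of generation $k$, so it has measure at most $C(2n^{d-1})^{-k}$. By the mass distribution principle,
$$\dim_H\partial A\ge d-1+\frac{\log2}{\log n}>d-1.\qquad∎$$

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BCM] M. Bernot, V. Caselles, J.-M. Morel, *Optimal Transportation Networks*, Lecture Notes in Math. 1955, Springer, 2009.

[BJ] C. Bishop, P. Jones, Wiggly sets and limit sets, *Ark. Mat.* 35 (1997).

[CGK] A. Cosenza, M. Goldman, M. Koser, New dimensional bounds for a branched transport problem, arXiv:2411.14547.

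[Da] G. David, Hausdorff dimension of uniformly non flat sets with topology, *Publ. Mat.* 48 (2004).

[DGR] G. De Philippis, M. Goldman, B. Ruffini, From energy bounds to dimensional estimates in a branched transport model for type-I superconductors, arXiv:2304.12715.

[DS] G. Devillanova, S. Solimini, Some remarks on the fractal structure of irrigation balls, *Adv. Nonlinear Stud.* 19 (2019), 55–68.

[PP] P. Pegon, M. Petrache, Optimal quantization with branched optimal transport distances, arXiv:2309.08677.

[PSX] P. Pegon, F. Santambrogio, Q. Xia, A fractal shape optimization problem in branched transport, *J. Math. Pures Appl.* 123 (2019), 244–269; arXiv:1709.01415. Section numbers refer to the arXiv version.

[Sa] F. Santambrogio, Optimal channel networks, landscape function and branched transport, *Interfaces Free Bound.* 9 (2007), 149–169.

[Xi] Q. Xia, Optimal paths related to transport problems, *Commun. Contemp. Math.* 5 (2003).
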